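\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[A short proof of Ginzburg's conjecture]{A Short Proof of Ginzburg's Conjecture\\ on Eulerian Integrals for $\GL_{2r}$}
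\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Loh's theorem on two Eulerian integrals for $\GL_{2r}$, the first part of which was conjectured by Ginzburg. With a Godement section in row echelon coordinates, the local Jacquet integrals split over the entries of a matrix. The valuations of the pivots form an interlacing partition, and the unramified integral is then summed by Pieri's rule and Littlewood's identity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Among the global integrals that D. Ginzburg found by means of his dimension equation \cite{G} is one that pairs a cusp form on $\GL_{2r}$ with a generalised Speh representation and an Eisenstein series in two variables. He predicted its unramified factors and confirmed the prediction for $r=2$. The general case was settled by C. J. S. Loh \cite{L}, who also treated the integral with a second Eisenstein series in place of the Speh representation.

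We reprove both results. The main simplification is local: one elementary integral over echelon matrices produces the zeta factors of the Jacquet integrals together with the inequalities of Pieri's rule.

\subsection{Notation and preliminaries}
Fix a number field $k$ with adele ring $\A$, a nontrivial character $\psi$ of $k\bs\A$, and an integer $r\ge2$. If $U$ is unipotent, then $[U]=U(k)\bs U(\A)$ has volume one. We write $N_m$ for the upper unitriangular subgroup of $\GL_m$, $P_{m_1,\dots,m_l}$ for the standard parabolic subgroups, $e_i$ for the standard row vectors and $E_{ij}$ for the matrix units. Put $G=\GL_{2r}$ and $N=N_{2r}$. Let $Z$, $B$ and $K$ be the centre, the standard Borel subgroup and the standard maximal compact subgroup. Smaller general linear groups sit in the upper left corner of $G$. Induction is unnormalised.

For $S\subset\{1,\dots,m-1\}$, define a character of $N_m$ by
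\[
\psi_S(n)=\psi\Big(\sum_{p\in S}n_{p,p+1}\Big).
\]
Let $S_m=\{m-1,m-3,\dots\}$, a set of $d=\lfloor m/2\rfloor$ positive integers. We abbreviate $S_{2r}$ to ``$\odd$'' and $S_{2r-1}$ to ``$\even$'', so that $\psi_N=\psi_\odd\psi_\even$ is the standard generic character of $N$.

For $\eta,z\in\C$, let $\calD_m(\eta,z)$ be the space of smooth functions on $\GL_m$, over $\A$ or over a local field, such that
\[
f\left(\begin{pmatrix}h_1&*\\&h_2\end{pmatrix}g\right)=|\det h_1|^{\eta}\,|\det h_2|^{\eta-z}f(g),\qquad h_1\in\GL_{m-d},\ h_2\in\GL_d.
\]
For a $d$-element set $C\subset\{1,\dots,m\}$, let $w_C$ be the permutation matrix whose rows are the $e_j$ with $j\notin C$ followed by the $e_p$ with $p\in C$, each in increasing order. Let $U_C$ be the group of matrices $1+\sum u_{pj}E_{pj}$, where $p\in C$, $j\notin C$ and $p<j$. For $\re z\gg0$, put
\[
J_mf(g)=\int_{U_{S_m}}f(w_{S_m}ug)\,\psi_{S_m}(u)\,du.
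\]

Let $f_s$ be a standard section of $\Ind_{P_{r,r}}^G\delta_{P_{r,r}}^s=\calD_{2r}(rs,2rs)$. Let $f_{s_1,s_2}$ be a standard section of the representation of $G$ induced from the character
\[
\diag(h_1,h_2,c)\longmapsto|\det h_1|^{rs_1}|\det h_2|^{s_2-rs_1}|c|^{-rs_1-(r-1)s_2}
\]
of $P_{r,r-1,1}$. For every $g$, the function $h\mapsto f_{s_1,s_2}(hg)$ on $\GL_{2r-1}$ lies in $\calD_{2r-1}(rs_1,2rs_1-s_2)$. Denote the Eisenstein series of these sections by $E(g,s)$ and $E(g,s_1,s_2)$. The functions $J_{2r}f_s$ and $J_{2r-1}f_{s_1,s_2}$ on $G$ are those called $W_{(r,r);2r}$ and $f_{W_{2r-1}}$ in \cite{L}.

Let $\pi$ and $\tau$ be irreducible cuspidal automorphic representations of $G(\A)$ and $\GL_2(\A)$ with trivial central characters, and let $\Delta(\tau,r)$ be the generalised Speh representation. For $\varphi\in\pi$ and $\theta\in\Delta(\tau,r)$, put
\[
W_\varphi(g)=\int_{[N]}\varphi(ng)\psi_N^{-1}(n)\,dn,\qquad
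W_\theta(g)=\int_{[N]}\theta(ng)\psi_\odd(n)\,dn.
\]
We use the following standard facts.
\begin{enumerate}
\item[(W1)] $\varphi(g)=\sum_{\gamma\in N_{2r-1}(k)\bs\GL_{2r-1}(k)}W_\varphi(\gamma g)$, and $W_\varphi$ is a product of local Whittaker functions if $\varphi$ is a pure tensor \cite{Sha}.
\item[(W2)] $W_\varphi$ is majorised by a gauge \cite{JPSS}. In particular, writing $t=\diag(t_1,\dots,t_{2r})$ with $t_{2r}=1$ and $a_j=t_j/t_{j+1}\in\A^\times$, the integral $\int\sup_{\kappa\in K}|W_\varphi(t\kappa)|\prod_j|a_j|^{\sigma_j}\,dt$ is finite once all $\sigma_j$ exceed some constant.
\item[(S1)] Let $Q=P_{2,\dots,2}$. The constant term along $Q$ identifies $\Delta(\tau,r)$ with $\bigotimes'_\nu\Delta_\nu$, where $\Delta_\nu$ is an irreducible subrepresentation of $\Ind_{Q(k_\nu)}^{G(k_\nu)}\delta_Q^{1/4}\tau_\nu^{\otimes r}$ \cite{J84,MW}.
\item[(S2)] Let $\nu$ be finite and $\tau_\nu$ unramified, with Satake parameter $\diag(b,b^{-1})$. Then $\Delta_\nu\cong\calD_{2r}(rs,2rs)$ over $k_\nu$, where $q_\nu^{rs-r/2}=b$ \cite[Claim 9]{CFGK}.
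\end{enumerate}

The integrals to be studied are
\[
\calI(\varphi,\phi)=\int_{Z(\A)G(k)\bs G(\A)}\varphi(g)\,\phi(g)\,E(g,s_1,s_2)\,dg,\qquad \phi=\theta\ \text{ or }\ \phi=E(\cdot,s).
\]
The parameters always lie in the convex region $\Omega$ given by
\[
\re s_1,\ \re s_2,\ \re(2rs_1-s_2)>R,\qquad\text{and also}\quad \re s,\ \re(s_1-s)>R\ \text{ if }\phi=E(\cdot,s),
\]
where $R$ is sufficiently large.

Over a non-archimedean local field $F$ with residue field of order $q$, a superscript $\circ$ marks a spherical function with value $1$ at the identity. We put $\zeta(z)=(1-q^{-z})^{-1}$ and
\[
\zeta_d(z)=\prod_{i=0}^{d-1}\zeta(z-i),\qquad
D(s_1,s_2)=\zeta(rs_2)\,\zeta\big(2rs_1+(r-1)s_2-r+1\big)\,\zeta_{r-1}(2rs_1-s_2).
\]
With the corrections made in \cite{L}, Ginzburg's prediction reads as follows.

\begin{conj}[{\cite[Conjecture 3]{G}}]\label{conj}
The integral $\calI(\varphi,\theta)$ is Eulerian, and on $\Omega$
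\begin{equation}\label{eq:unfoldA}
\calI(\varphi,\theta)=\int_{Z(\A)N(\A)\bs G(\A)}W_\varphi(g)\,W_\theta(g)\,J_{2r-1}f_{s_1,s_2}(g)\,dg.
\end{equation}
Its unramified local factor is
\begin{equation}\label{eq:localA}
\int_{Z(F)N(F)\bs G(F)}W_\pi^\circ\cdot W_\Delta^\circ\cdot J_{2r-1}f^\circ_{s_1,s_2}\,dg
=\frac{L\big(\pi\times\tau,rs_1-\frac{r-1}2\big)\,L(\pi,\wedge^2,s_2)}{D(s_1,s_2)}.
\end{equation}
\end{conj}

\subsection{Main result and organisation of paper}

\begin{thm}[Loh \cite{L}]\label{thm:main}
Let $r\ge2$.
\begin{enumerate}
\item[(a)] Conjecture \ref{conj} is true.
\item[(b)] The integral $\calI(\varphi,E(\cdot,s))$ is Eulerian, and on $\Omega$
\begin{equation}\label{eq:unfoldB}
\calI(\varphi,E(\cdot,s))=\int_{Z(\A)N(\A)\bs G(\A)}W_\varphi(g)\,J_{2r}f_s(g)\,J_{2r-1}f_{s_1,s_2}(g)\,dg.
\end{equation}
Its unramified local factor is
\begin{multline}\label{eq:localB}
\int_{Z(F)N(F)\bs G(F)}W_\pi^\circ\cdot J_{2r}f_s^\circ\cdot J_{2r-1}f^\circ_{s_1,s_2}\,dg\\
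=\frac{L\big(\pi,r(s_1+s-1)+\frac12\big)\,L\big(\pi,r(s_1-s)+\frac12\big)\,L(\pi,\wedge^2,s_2)}{\zeta_r(2rs)\,D(s_1,s_2)}.
\end{multline}
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{L}, three Jacquet integrals are factored through intertwining operators and evaluated by the Gindikin--Karpelevich formula and a rank-one calculation. The resulting series is summed by the skew Cauchy identity and a formula for skew Schur polynomials in two variables, and the unfolding quotes theorems on unipotent orbits. We need none of these steps. A variant of (b) for $r=2$ is due to Pollack and Shah \cite{PS}. Ma \cite{Ma} has recently obtained analogues of (b) for $\GL_{2m+1}$, evaluating the Jacquet integrals by an induction on maximal minors.
\end{remark}

Section \ref{sec:unfold} derives the global statements from a product formula for Fourier coefficients. Section \ref{sec:local} contains the echelon integral and the proof of the local statements.

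\subsection{Acknowledgements}
Several ideas below are borrowed. Lemma \ref{lem:product} condenses the alternating Fourier expansion of Bump and Ginzburg \cite{BG}, on which the unfolding in \cite{G,L} also rests. The Bruhat argument of Lemma \ref{lem:small}, and the use of one unramified place for the Speh representation, are familiar; compare \cite{Cai,JL,L}. Godement sections are a classical tool for Whittaker functions, see \cite[\S7]{J09}. Lemma \ref{lem:sum} is the determinant-one form of an identity of Ishikawa and Wakayama \cite{IW}, who noticed that it follows from Pieri's rule and Littlewood's identity; see \cite[\S2]{JZ}. Ma \cite{Ma} uses these two identities as well.

\section{Unfolding of global integrals}\label{sec:unfold}

\begin{prop}\label{prop:unfold}
The identities \eqref{eq:unfoldA} and \eqref{eq:unfoldB} hold on $\Omega$, and their right sides converge absolutely there.
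\end{prop}

We prepare for the proof with two lemmas. Put
\[
\calE(g)=\sum_{\gamma\in P_{r,r-1}(k)\bs\GL_{2r-1}(k)}f_{s_1,s_2}(\gamma g),\qquad\text{so that}\qquad
E(g,s_1,s_2)=\sum_{\gamma\in P_{2r-1,1}(k)\bs G(k)}\calE(\gamma g).
\]
For $1\le j\le 2r-1$, let $X_j=\{1+\sum_{i\le j}x_iE_{i,j+1}\}$ and $V_j=X_{2r-1}\cdots X_{j+1}X_j$. Thus $V_1=N$, and $\calE$ is left invariant under $P_{2r-1,1}(k)$, $Z(\A)$ and $X_{2r-1}(\A)$. For a continuous function $\phi$ on $P_{2r-1,1}(k)\bs G(\A)$ and $S\subset\{1,\dots,2r-1\}$, define
\[
\phi_{S,j}(g)=\int_{[V_j]}\phi(vg)\psi_S(v)\,dv,\qquad \phi_S=\phi_{S,1}.
\]
For example, $\theta_\odd=W_\theta$. Call $\phi$ \emph{small} if $\phi_S=0$ whenever $S$ contains two consecutive integers.

\begin{lem}\label{lem:small}
The functions $\theta$, $E(\cdot,s)$ and $\calE$ are small. Moreover $E(\cdot,s)_\odd=J_{2r}f_s$ and $\calE_\even=J_{2r-1}f_{s_1,s_2}$.
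\end{lem}

\begin{proof}
Let $P=P_{m-d,d}$. The Bruhat decomposition is $\GL_m=\bigsqcup_{|C|=d}Pw_CN_m$. The group $N_C=N_m\cap w_C^{-1}Pw_C$ is defined by $n_{pj}=0$ for $p\in C$, $j\notin C$, and $U_C$ is a set of representatives for $N_C\bs N_m$. Hence $\psi_S$ is trivial on $N_C$ if and only if
\begin{equation}\label{eq:cell}
p\in C\ \text{ and }\ p+1\notin C\qquad\text{for all }p\in S.
\end{equation}
No $C$ satisfies \eqref{eq:cell} if $S$ contains two consecutive integers. If $S=S_m$, then only $C=S_m$ does, because $|S_m|=d$.

For $f\in\calD_m(\eta,z)$, the function $g\mapsto f(w_Cg)$ is left $N_C(\A)$-invariant. Splitting the Eisenstein series into cells, we get for $\re z\gg0$
\[
\int_{[N_m]}\sum_{\gamma\in P(k)\bs\GL_m(k)}f(\gamma ng)\psi_S(n)\,dn
=\sum_{C\text{ satisfying }\eqref{eq:cell}}\ \int_{U_C(\A)}f(w_Cug)\psi_S(u)\,du.
\]
Taking $m=2r$ proves the claims about $E(\cdot,s)$. Taking $m=2r-1$ proves those about $\calE$, since $\calE_S$ vanishes if $2r-1\in S$ and is an integral over $[N_{2r-1}]$ otherwise.

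For $\theta$, choose a place $\nu$ as in (S2). As an $N(k_\nu)$-module, $\Delta_\nu$ has the Bruhat filtration, whose quotients are the spaces $C_c^\infty(N_C(k_\nu)\bs N(k_\nu))$. Such a quotient carries a nonzero $\psi_S^{-1}$-equivariant functional only if \eqref{eq:cell} holds, and then just one up to scalars. So $\Delta_\nu$ carries none if $S$ contains two consecutive integers. Now $\Delta(\tau,r)$ is a sum of copies of $\Delta_\nu$ as a $G(k_\nu)$-module, and $\theta\mapsto\theta_S(g)$ is an equivariant functional whenever $g_\nu=1$. It therefore vanishes, and translating $\theta$ by $G(k_\nu)$ gives $\theta_S=0$.
\end{proof}

\begin{lem}\label{lem:product}
If $\phi$ and $\phi'$ are small and $\phi'$ is left $X_{2r-1}(\A)$-invariant, then
\[
\int_{[N]}\phi(ng)\phi'(ng)\psi_N(n)\,dn=\phi_\odd(g)\,\phi'_\even(g).
\]
\end{lem}

\begin{proof}
Let $j\ge2$. The groups $X_{j-1}(k)$ and $\GL_{j-1}(k)$ normalise $V_j$ and preserve $\psi_S|_{V_j}$, so $\phi_{S,j}$ is left invariant under them. The second group permutes the nontrivial characters of $[X_{j-1}]$ transitively. Thus the function $x\mapsto\phi_{S,j}(xg)$ on $[X_{j-1}]$ has constant term $\phi_{S\setminus\{j-1\},j-1}(g)$, and its other Fourier coefficients have the form $\phi_{S\cup\{j-1\},j-1}(\gamma g)$ with $\gamma\in\GL_{j-1}(k)$.

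By induction on $j$, starting from smallness, it follows that $\phi_{S,j}=0$ if $S$ contains two consecutive integers that are at least $j$. If $j\in S$, the nonconstant coefficients above therefore vanish, and
\begin{equation}\label{eq:constant}
\phi_{S,j}(xg)=\phi_{S\setminus\{j-1\},j-1}(g)\qquad (j\in S,\ j\ge2,\ x\in X_{j-1}(\A)).
\end{equation}
The same holds for $\phi'$. We now show by descending induction on $j$ that
\[
\int_{[V_j]}\phi(vg)\phi'(vg)\psi_N(v)\,dv=\phi_{\odd,j}(g)\,\phi'_{\even,j}(g).
\]
For $j=2r-1$ this is the invariance of $\phi'$. To pass from $j$ to $j-1$, replace $g$ by $xg$ and integrate against $\psi_N(x)$ over $[X_{j-1}]$. One of the sets $\odd$, $\even$ contains $j$ and not $j-1$. By \eqref{eq:constant}, its factor comes out of the integral with index $j-1$. The other set contains $j-1$, so the integration lowers the index of its factor to $j-1$ by definition. The case $j=1$ is the lemma.
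\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unfold}]
Unfold $E(\cdot,s_1,s_2)$ to $\calE$, as the rapid decay of $\varphi$ permits, and insert (W1). This gives
\begin{equation}\label{eq:middle}
\calI(\varphi,\phi)=\int_{Z(\A)N(k)\bs G(\A)}W_\varphi(g)\,\phi(g)\,\calE(g)\,dg
\end{equation}
whenever the right side converges absolutely. Integrating first over $[N]$ and applying the two lemmas, we obtain \eqref{eq:unfoldA} and \eqref{eq:unfoldB}.

Only convergence remains. Write $g=nt\kappa$ with $t$ as in (W2), and put $\|t\|=\prod_j\max(|a_j|,|a_j|^{-1})$. Keep $s$ and $2rs_1-s_2$ in small discs. The Eisenstein series $h\mapsto|\det h|^{-rs_1}\calE(h\kappa)$ on $\GL_{2r-1}$ depends on $(s_1,s_2)$ only through $2rs_1-s_2$. So moderate growth gives $|\phi(g)\calE(g)|\ll\|t\|^A|\det t|^{r\re s_1}$ with $A$ independent of $s_1$. By (W2), the integral \eqref{eq:middle} converges absolutely for large $\re s_1$. The identities thus hold on a nonempty open subset of $\Omega$.

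Their left sides are holomorphic on $\Omega$, so it suffices to show that their right sides converge absolutely and locally uniformly there. For $f\in\calD_m(\eta,z)$, drop the character in $J_mf$ and conjugate $t$ past $U_{S_m}$ to get
\[
|J_mf(t\kappa)|\le\|t\|^{A}\,|\det t|^{\re\eta}\prod_{p\in S_m}|t_p|^{-\re z}\int_{U_{S_m}(\A)}|f(w_{S_m}u\kappa)|\,du,
\]
with $A$ depending only on $m$. The last integral is locally uniformly bounded, being part of the constant term of the convergent Eisenstein series of $|f|$. Hence
\[
|\phi_\odd(t\kappa)\,J_{2r-1}f_{s_1,s_2}(t\kappa)|\ll\|t\|^{A'}\prod_{j\text{ odd}}|a_j|^{r\re(s_1-s)}\prod_j|a_j|^{\lfloor j/2\rfloor\re s_2},
\]
with $A'$ independent of the parameters. For $\phi=\theta$, read $s=0$ here and use the moderate growth of $\theta$. In the two products every $|a_j|$ has total exponent greater than $R$, so (W2) applies.
\end{proof}

\begin{cor}\label{cor:euler}
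For factorisable data and parameters in $\Omega$, both global integrals are the products of their local analogues.
\end{cor}

\begin{proof}
The function $W_\varphi$ factorises by (W1), and the integrals $J_mf$ do so by definition. The character $\psi_\odd$ is trivial on the unipotent radical of $Q$ and generic on each $\GL_2$ block. So $W_\theta$ is obtained by applying the Whittaker functional of $\tau^{\otimes r}$ to the constant term of $\theta$ along $Q$. It factorises by (S1) and the uniqueness of Whittaker models for $\GL_2$.
\end{proof}

\section{Unramified computation}\label{sec:local}

From now on all groups are taken over a non-archimedean local field $F$, with integers $\OO$ and uniformiser $\varpi$. The character $\psi$ has conductor $\OO$, and $\OO$, $\OO^\times$ and $\GL_m(\OO)$ have volume one. The local components $\pi$ and $\tau$ are unramified, with Satake parameters $\alpha=\diag(\alpha_1,\dots,\alpha_{2r})$ and $\diag(b,b^{-1})$, where $\det\alpha=1$. Thus
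\begin{gather*}
L(\pi,z)=\prod_i(1-\alpha_iq^{-z})^{-1},\qquad L(\pi,\wedge^2,z)=\prod_{i<j}(1-\alpha_i\alpha_jq^{-z})^{-1},\\
L(\pi\times\tau,z)=\prod_i(1-\alpha_ibq^{-z})^{-1}(1-\alpha_ib^{-1}q^{-z})^{-1}.
\end{gather*}
The function $W_\Delta^\circ$ belongs to the $\psi_\odd^{-1}$-model of the local Speh representation. This model is unique by the proof of Lemma \ref{lem:small}.

\begin{thm}\label{thm:local}
The identities \eqref{eq:localA} and \eqref{eq:localB} hold on $\Omega$.
\end{thm}

For $\lambda\in\mathbb Z^m$, write $\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m})$ and $|\lambda|=\sum_j\lambda_j$. Shintani's formula \cite{Sh} says that $W_\pi^\circ(\varpi^\lambda)$ equals $\delta_B^{1/2}(\varpi^\lambda)s_\lambda(\alpha)$ if $\lambda_1\ge\dots\ge\lambda_{2r}$, and vanishes otherwise. Here $s_\lambda$ is the Schur function. The same formula holds for $\GL_2$.

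\subsection{Reduction to row echelon form}
For $\lambda_1\ge\dots\ge\lambda_m$ and $S\subset\{1,\dots,m-1\}$, put
\[
H_S(\lambda;T)=\prod_{p\in S}\Big(q^{\lambda_{p+1}+\dots+\lambda_m}\sum_{\mu_p=\lambda_{p+1}}^{\lambda_p}T^{\mu_p}\Big).
\]

\begin{prop}\label{prop:echelon}
Let $f^\circ\in\calD_m(\eta,z)$ be the normalised spherical section, where $\re z>d=\lfloor m/2\rfloor$. For $\lambda_1\ge\dots\ge\lambda_m$,
\[
\zeta_d(z)\,J_mf^\circ(\varpi^\lambda)=q^{-\eta|\lambda|}\,H_{S_m}(\lambda;q^{z-d}).
\]
\end{prop}

\begin{proof}
Let $\mathbf 1$ denote the characteristic function of the integral matrices of any given size, and let $g'$ be the matrix of the last $d$ rows of $g\in\GL_m$. The Godement section
\[
f(g)=|\det g|^\eta\int_{\GL_d}\mathbf 1(hg')\,|\det h|^z\,dh
\]
is a spherical element of $\calD_m(\eta,z)$. Write $h=\kappa\diag(c_1,\dots,c_d)\,n$ with $\kappa\in\GL_d(\OO)$ and $n\in N_d$, so that $dh=\prod_i|c_i|^{d+1-2i}\,d\kappa\,d^\times c\,dn$. At $g=1$, the $d-i$ free entries in row $i$ of $n$ contribute $|c_i|^{i-d}$. Hence $f(1)=\prod_i\zeta(z+1-i)$, that is, $f=\zeta_d(z)f^\circ$.

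The elements of $S_m$ are $p_i=m-1-2(d-i)$ for $1\le i\le d$. As $u$ runs over $U_{S_m}$, the matrix $(w_{S_m}u)'$ runs over the reduced row echelon matrices with pivots in columns $p_1,\dots,p_d$. Put $Y=n\,(w_{S_m}u)'$. Row $i$ of $Y$ has a leading $1$ in column $p_i$, and its later entries are
\[
Y_{i,p_l}=n_{il}\quad(l>i),\qquad
Y_{ij}=u_{p_i,j}+\sum_{l>i,\ p_l<j}n_{il}\,u_{p_l,j}\quad(j>p_i,\ j\notin S_m).
\]
This substitution is unitriangular. So we may replace $(n,u)$ by the independent variables $Y_{ij}\in F$, $j>p_i$, without changing the measure. Moreover $\psi_{S_m}(u)=\prod_i\psi(Y_{i,p_i+1})$.

Consequently $J_mf(\varpi^\lambda)$ is $q^{-\eta|\lambda|}$ times a product over the rows. With $p=p_i$, row $i$ gives
\[
\int_{F^\times}\mathbf 1(c\varpi^{\lambda_p})\,|c|^{z+d+1-2i}\int_{F^{m-p}}\psi(Y_{i,p+1})\prod_{j>p}\mathbf 1(c\,Y_{ij}\varpi^{\lambda_j})\,dY\,d^\times c.
\]
Let $|c|=q^\mu$. The first factor requires $\mu\le\lambda_p$. Each $Y_{ij}$ runs over $\varpi^{\mu-\lambda_j}\OO$, which has volume $q^{\lambda_j-\mu}$. The integral over $Y_{i,p+1}$ vanishes unless $\psi$ is trivial on this set, that is, unless $\mu\ge\lambda_{p+1}$. Since $m-p=2(d-i)+1$, the row contributes
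\[
q^{\lambda_{p+1}+\dots+\lambda_m}\sum_{\mu=\lambda_{p+1}}^{\lambda_p}q^{(z-d)\mu},
\]
as claimed. Without $\psi$ the sum would run over all $\mu\le\lambda_p$, so everything converges absolutely for $\re z>d$.
\end{proof}

\begin{cor}\label{cor:values}
For $\lambda_1\ge\dots\ge\lambda_{2r}$,
\begin{equation}\label{eq:odd}
W_\Delta^\circ(\varpi^\lambda)=(bq^{r/2})^{-|\lambda|}\,H_\odd(\lambda;b^2).
\end{equation}
The same expression, with $b=q^{rs-r/2}$, equals $\zeta_r(2rs)\,J_{2r}f_s^\circ(\varpi^\lambda)$.
\end{cor}

\begin{proof}
The second statement is Proposition \ref{prop:echelon} for $m=2r$. For the first, apply the Whittaker functional of $\tau^{\otimes r}$ to the spherical vector of the induced representation in (S1). This vector lies in the Speh representation, which is spherical by (S2). We get
\[
W_\Delta^\circ(\diag(g_1,\dots,g_r))=\prod_{i=1}^r|\det g_i|^{(r+1-2i)/2}\,W_\tau^\circ(g_i).
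\]
By Shintani's formula for $\GL_2$, the $i$-th factor at $\varpi^\lambda$ is
\[
(bq^{r/2})^{-\lambda_{2i-1}-\lambda_{2i}}\;q^{(i-1)\lambda_{2i-1}+i\lambda_{2i}}\sum_{\mu=\lambda_{2i}}^{\lambda_{2i-1}}b^{2\mu}.
\]
The product of these is \eqref{eq:odd}, because $q^{\lambda_j}$ occurs $\lfloor j/2\rfloor$ times in $H_\odd$.
\end{proof}

\begin{remark}
The local statement in \cite[\S3]{L} allows principal series $\tau$ that are not local components of cusp forms, with the Speh representation read as the induced representation in (S2). Formula \eqref{eq:odd}, and hence Theorem \ref{thm:local}, extends to these by the continuation argument of \cite{CS}. Form that induced representation over the ring $\C[b^{\pm1}]$. Exactly one Bruhat cell contributes to its $\psi_\odd^{-1}$-coinvariants, which are therefore free of rank one. Specialising gives, for each $b$, a generator $\ell_b$ of the space of equivariant functionals such that $\ell_b(g\cdot f^\circ)$ is a Laurent polynomial in $b$. By Proposition \ref{prop:echelon}, $\ell_b(\varpi^\lambda\cdot f^\circ)$ is $\ell_b(f^\circ)$ times the right side of \eqref{eq:odd} for large $|b|$, and so for all $b$.
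\end{remark}

\subsection{Pieri--Littlewood type identity}
For partitions $\lambda,\mu$ with at most $2r$ parts, write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_{2r}\ge\mu_{2r}\ge0$. Put $o(\mu)=\mu_1+\mu_3+\cdots$ and $e(\mu)=\mu_2+\mu_4+\cdots$.

\begin{lem}\label{lem:sum}
For sufficiently small $x_+,x_-,y\in\C$, we have, with absolute convergence,
\[
\sum_{\substack{\mu\prec\lambda\\ \lambda_{2r}=0}}s_\lambda(\alpha)\,x_-^{|\lambda|-|\mu|}\,x_+^{o(\mu)-e(\mu)}\,y^{e(\mu)}
=\frac{(1-y^r)(1-x_+x_-y^{r-1})}{\prod_i(1-x_+\alpha_i)(1-x_-\alpha_i)\prod_{i<j}(1-y\alpha_i\alpha_j)}.
\]
\end{lem}

\begin{proof}
The number of columns of odd length in $\mu$ is $o(\mu)-e(\mu)$. So Pieri's rule and Littlewood's identity \cite[I.5, (5.16) and Example 7]{Mac} read
\begin{align*}
\sum_{\lambda:\,\mu\prec\lambda}x_-^{|\lambda|-|\mu|}s_\lambda(\alpha)&=s_\mu(\alpha)\prod_i(1-x_-\alpha_i)^{-1},\\
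\sum_\mu x_+^{o(\mu)-e(\mu)}y^{e(\mu)}s_\mu(\alpha)&=\prod_i(1-x_+\alpha_i)^{-1}\prod_{i<j}(1-y\alpha_i\alpha_j)^{-1}.
\end{align*}
Hence the sum over all pairs $\mu\prec\lambda$ is the reciprocal of the stated denominator. Replacing all variables by their absolute values shows absolute convergence.

Every pair $(\lambda,\mu)$ arises uniquely from one with $\lambda_{2r}=0$ by adding $\mu_{2r}$ copies of $(1^{2r},1^{2r})$ and $\lambda_{2r}-\mu_{2r}$ copies of $(1^{2r},1^{2r-1}0)$. As $\det\alpha=1$, these two additions multiply the summand by $y^r$ and by $x_+x_-y^{r-1}$ respectively. Removing the two geometric series gives the numerator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\calZ$ be either the integral in \eqref{eq:localA}, or $\zeta_r(2rs)$ times the integral in \eqref{eq:localB}. In the second case put $b=q^{rs-r/2}$. Set
\[
x=q^{-rs_1+(r-1)/2},\qquad x_\pm=xb^{\pm1},\qquad y=q^{-s_2}.
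\]
By the Iwasawa decomposition and Shintani's formula, $\calZ$ is the sum of the values of its integrand at $\varpi^\lambda$, weighted by $\delta_B^{-1}(\varpi^\lambda)$, over partitions with $\lambda_{2r}=0$. For such $\lambda$, Proposition \ref{prop:echelon} with $m=2r-1$ gives
\begin{equation}\label{eq:even}
\zeta_{r-1}(2rs_1-s_2)\,J_{2r-1}f^\circ_{s_1,s_2}(\varpi^\lambda)=\big(xq^{-(r-1)/2}\big)^{|\lambda|}\,H_\even(\lambda;y/x^2).
\end{equation}
Multiply \eqref{eq:odd} by \eqref{eq:even}. Each $p\in\{1,\dots,2r-1\}$ now occurs once, so the sums over the $\mu_p$ combine into a sum over $\mu\prec\lambda$. The explicit powers of $q$ combine into
\[
q^{\sum_j(j-1)\lambda_j-(2r-1)|\lambda|/2}=\delta_B^{1/2}(\varpi^\lambda),
\]
which, together with the factor $\delta_B^{1/2}$ in $W_\pi^\circ$, cancels the weight. Therefore
\[
\zeta_{r-1}(2rs_1-s_2)\,\calZ=\sum_{\substack{\mu\prec\lambda\\ \lambda_{2r}=0}}s_\lambda(\alpha)\,x_-^{|\lambda|}\Big(\frac{x_+}{x_-}\Big)^{o(\mu)}\Big(\frac{y}{x_+x_-}\Big)^{e(\mu)}.
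\]
This is the series of Lemma \ref{lem:sum}, and $x_\pm$ and $y$ are small on $\Omega$. Since
\[
(1-y^r)^{-1}=\zeta(rs_2),\qquad(1-x_+x_-y^{r-1})^{-1}=\zeta\big(2rs_1+(r-1)s_2-r+1\big),
\]
we conclude that
\[
\calZ=\frac{L(\pi,\wedge^2,s_2)}{D(s_1,s_2)}\prod_i(1-x_+\alpha_i)^{-1}(1-x_-\alpha_i)^{-1}.
\]
In the first case the product is $L(\pi\times\tau,rs_1-\frac{r-1}2)$, which gives \eqref{eq:localA}. In the second case $x_+=q^{-r(s_1-s)-1/2}$ and $x_-=q^{-r(s_1+s-1)-1/2}$, which gives \eqref{eq:localB}.
\end{proof}

Theorem \ref{thm:main} now follows from Proposition \ref{prop:unfold}, Corollary \ref{cor:euler} and Theorem \ref{thm:local}.

\begin{thebibliography}{CFGK}

\bibitem[BG]{BG} D. Bump and D. Ginzburg, \emph{Symmetric square $L$-functions on $\GL(r)$}, Ann. of Math. \textbf{136} (1992), 137--205.

\bibitem[Cai]{Cai} Y. Cai, \emph{Fourier coefficients for degenerate Eisenstein series and the descending decomposition}, Manuscripta Math. \textbf{156} (2018); arXiv:1606.08872.

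\bibitem[CFGK]{CFGK} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068.

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[G]{G} D. Ginzburg, \emph{Eulerian integrals for $\GL_n$}, Multiple Dirichlet Series, Automorphic Forms, and Analytic Number Theory, Proc. Sympos. Pure Math. \textbf{75}, Amer. Math. Soc., 2006, 203--223.

\bibitem[IW]{IW} M. Ishikawa and M. Wakayama, \emph{Applications of minor-summation formula II. Pfaffians and Schur polynomials}, J. Combin. Theory Ser. A \textbf{88} (1999), 136--157.

\bibitem[J84]{J84} H. Jacquet, \emph{On the residual spectrum of $\GL(n)$}, Lie Group Representations II, Lecture Notes in Math. \textbf{1041}, Springer, 1984, 185--208.

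\bibitem[J09]{J09} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Automorphic Forms and $L$-functions II, Contemp. Math. \textbf{489}, Amer. Math. Soc., 2009, 57--172.

\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Automorphic forms on $\GL(3)$, I and II}, Ann. of Math. \textbf{109} (1979), 169--258.

\bibitem[JL]{JL} D. Jiang and B. Liu, \emph{On Fourier coefficients of automorphic forms of $\GL(n)$}, Int. Math. Res. Not. (2013), 4029--4071.

\bibitem[JZ]{JZ} F. Jouhet and J. Zeng, \emph{Some new identities for Schur functions}, Adv. in Appl. Math. \textbf{27} (2001); arXiv:math/0010252.

\bibitem[L]{L} C. J. S. Loh, \emph{Ginzburg's conjecture on the unramified computation of Eulerian integrals}, arXiv:2607.28403 (2026).

\bibitem[Ma]{Ma} N. Ma, \emph{Multivariable Rankin--Selberg integrals on $\GL_{2m+1}$}, arXiv:2612.10482 (2026).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

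\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

\bibitem[PS]{PS} A. Pollack and S. Shah, \emph{Multivariate Rankin--Selberg integrals on $\GL_4$ and $\mathrm{GU}(2,2)$}, Canad. Math. Bull. \textbf{61} (2018), 822--835.

\bibitem[Sha]{Sha} J. Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. \textbf{100} (1974), 171--193.

\bibitem[Sh]{Sh} T. Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $\GL_n$ over $P$-adic fields}, Proc. Japan Acad. \textbf{52} (1976), 180--182.

\end{thebibliography}

\end{document}
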